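\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\catperf}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\vcyc}{\mathrm{VCyc}}
\newcommand{\sing}{\mathrm{sing}}
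\newcommand{\sslash}{/\!\!/}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Sing}{Sing}

\title[Equivariant localisation and genuine coefficients]{Equivariant localisation and the Farrell--Jones conjecture with genuine coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{algebraic K-theory, localisation theorem, Farrell--Jones conjecture, stable module category}
\subjclass{19D10; 18F25, 19D50, 20C20}

\begin{document}

\begin{abstract}
We prove a localisation theorem for the K-theory of stable $\infty$-categories built from a categorical Mackey functor on the finite subgroups of a discrete group. It implies that the Farrell--Jones conjecture holds with all such coefficients if and only if the ordinary conjecture holds for the Weyl groups of all finite subgroups. For an arbitrary group, it also expresses the K-theory of the singularity category of the group ring in terms of normalisers of finite subgroups.
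\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much is now known about the sequences of categories which algebraic K-theory turns into cofibre sequences. Winges \cite{winges} has found a common generalisation of the classical localisation theorems in the setting of exact $\infty$-categories, and Efimov \cite{efimov} has determined how far the theorem of the heart extends into negative degrees. This article is concerned with an equivariant counterpart of the localisation theorem, in which a category is cut up according to the isotropy of its objects.

Our motivation is the Farrell--Jones conjecture. In the form established for many groups by Bunke, Kasprowski and Winges \cite{bkw}, it starts from a stable $\infty$-category $\cA$ with an action of a discrete group $G$. It asserts that $\K(\cA_{hG})$ is assembled from the spectra $\K(\cA_{hV})$, where $V$ runs through the virtually cyclic subgroups of $G$.

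The category $\cA_{hG}$ is generated by objects induced from the trivial subgroup. For $\cA = \Perf(R)$ with the trivial action, it is the category of perfect $RG$-complexes. Many categories from representation theory and equivariant topology are not of this kind, because they have generators induced from non-trivial finite subgroups. Permutation modules, stable module categories and genuine equivariant spectra are examples. The following notion covers all three.

Let $\Or(G)$ be the category of transitive $G$-sets, and call an orbit \emph{proper} if its stabilisers are finite. Given a functor $\cC \colon \Or(G) \to \catperf$ and a map of orbits $f$, we write $f_!$ for $\cC(f)$ and for its extension to ind-completions. The right adjoint of the latter is denoted by $f^*$.

\begin{defn}\label{def:genuine}
A functor $\cC \colon \Or(G) \to \catperf$ is a \emph{genuine coefficient system} if it has the following two properties.
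\begin{enumerate}
\item For every orbit $S$, the images of the functors $g_! \colon \cC(U) \to \cC(S)$ with $U$ proper generate $\cC(S)$ as a thick subcategory.
\item Let $T \xrightarrow{f} S \xleftarrow{g} U$ be maps of orbits with $T$ and $U$ proper. Decompose $T \times_S U = \coprod_i O_i$ into orbits, with projections $p_i \colon O_i \to T$ and $q_i \colon O_i \to U$. Then the Beck--Chevalley transformation
\begin{equation}\label{eq:mackey}
\bigoplus_i (p_i)_! q_i^* \to f^* g_!
\end{equation}
is an equivalence of functors $\Ind\cC(U) \to \Ind\cC(T)$.
\end{enumerate}
\end{defn}

We refer to the second property as the \emph{Mackey formula}. Any functor which is defined on proper orbits and satisfies the Mackey formula there extends to a genuine coefficient system (Proposition~\ref{prop:extension}).

For a finite subgroup $H$, let $\Phi^H\cC$ be the idempotent completion of the quotient of $\cC(G/H)$ by the objects induced from subgroups $H' \lneq H$. The Weyl group $W_GH = N_GH/H$ acts on it. If a group $W$ acts on a category $\cA$, we write $\cA_W$ for the coefficient system $W/L \mapsto \cA_{hL}$. Our main result describes the equivariant homology theory with coefficients in $\cC$ in terms of these ordinary coefficient systems. In all statements, $E$ is a finitary localising invariant, for example non-connective K-theory.

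\begin{theorem}[Localisation theorem]\label{thm:localisation}
Let $G$ be a group and let $\cC$ be a genuine coefficient system. For every $G$-anima $X$, the spectrum $H^G(X;E\cC)$ is the colimit of a sequence $0 = F_0 \to F_1 \to F_2 \to \ldots$ for which there are cofibre sequences
\[ F_{n-1} \to F_n \to \bigoplus_{(H),\ |H| = n} H^{W_GH}\big(X^H; E(\Phi^H\cC)_{W_GH}\big). \]
The sum runs over the conjugacy classes of subgroups of order $n$, and everything is natural in $X$.
\end{theorem}

Say that $G$ satisfies the \emph{genuine Farrell--Jones conjecture for $E$} if the assembly map
\[ \colim_{G/V \in \Or_{\vcyc}(G)} E(\cC(G/V)) \to E(\cC(G/G)) \]
is an equivalence for every genuine coefficient system $\cC$. The \emph{ordinary} conjecture is the same assertion for the systems $\cA_G$.

\begin{theorem}\label{thm:fj}
A group $G$ satisfies the genuine Farrell--Jones conjecture for $E$ if and only if $W_GH$ satisfies the ordinary conjecture for $E$ for every finite subgroup $H \leq G$.

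In particular, the genuine conjecture for K-theory holds for hyperbolic groups, finite-dimensional CAT(0)-groups, virtually solvable groups, finitely generated subgroups of $\mathrm{GL}_n(\bbQ)$ and mapping class groups of closed orientable surfaces.
\end{theorem}

Beyond its first step, the filtration can be controlled without any hypothesis on $G$. Let $\cC^{\sing}$ be the idempotent completion of the quotient of $\cC$ by the objects induced from the trivial subgroup. Let $\Delta$ be the realisation of the poset of non-trivial finite subgroups of $G$, on which $G$ acts by conjugation.

\begin{theorem}\label{thm:brown}
For every group $G$ and every genuine coefficient system $\cC$, the map
\[ H^G(\Delta;E\cC^{\sing}) \to E(\cC^{\sing}(G/G)) \]
is an equivalence. If $p$ is a prime and $\Phi^H\cC = 0$ unless $H$ is a $p$-group, then $\Delta$ may be replaced by the poset of non-trivial finite elementary abelian $p$-subgroups.
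\end{theorem}

In Section~\ref{sec:applications}, we apply these results to permutation modules and to singularity categories of group rings. We also extend Brauer's theorem on the Cartan matrix to infinite groups. In characteristic $p$, the Cartan map becomes an equivalence after inverting $p$, provided that the Weyl groups of the \emph{non-trivial} finite $p$-subgroups satisfy the ordinary conjecture. The conjecture is not needed for $G$ itself.

\begin{rem}
\ \begin{enumerate}
\item Filtering by isotropy is a classical device. Its K-theoretic use goes back at least to L\"uck's splitting theorem for modules over EI-categories \cite{lueck}, and we use the localisations attached to families of subgroups as in \cite{mnn}. Unlike in L\"uck's situation, our filtration need not split (Remark~\ref{rem:nonsplit}). Definition~\ref{def:genuine} is modelled on the Mackey $2$-functors of Balmer and Dell'Ambrogio \cite{bd}.
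\item Additive coefficients of a similar kind, called categories with $G$-support, appear in the work of Bartels and L\"uck on reductive $p$-adic groups \cite{bl}.
\item Theorem~\ref{thm:brown} is an analogue of Brown's formula for Farrell cohomology \cite[Chapter~X]{brown}, and it uses the same contraction of fixed point sets. For finite groups, the closest results are Webb's split exact sequence for Mackey functors \cite{webb} and Vogeli's induction theorem for the K-theory of modular group algebras \cite{vogeli}.
\item Theorem~\ref{thm:fj} is a reduction. The geometric input for the listed groups comes entirely from \cite{bkw}, and we obtain no new case of the ordinary conjecture. We also do not decide whether the ordinary conjecture for $G$ alone implies the genuine one. Since the ordinary conjecture passes to subgroups, Theorem~\ref{thm:fj} turns this into the question whether it passes to quotients by finite normal subgroups.
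\end{enumerate}
\end{rem}

\subsection*{Conventions}
\begin{enumerate}
\item From now on, \emph{category} means \emph{$\infty$-category}. We write $\catperf$ for the category of small idempotent complete stable categories, $\hom$ for mapping spectra, and $(-)^\natural$ for idempotent completion.
\item A \emph{finitary localising invariant} is a functor $E$ from $\catperf$ to spectra which preserves filtered colimits and sends each sequence $\cA \to \cC \to (\cC/\cA)^\natural$, with $\cA$ thick in $\cC$, to a cofibre sequence. Such a functor preserves coproducts. The non-connective K-theory functor $\K$ is an example \cite{bgt}.
\item A \emph{$G$-anima} is a presheaf of anima on $\Or(G)$. A $G$-set $S$ is regarded as the presheaf $\Hom_G(-,S)$. This construction preserves coproducts and pullbacks.
\item For a functor $F$ from $\Or(G)$ to spectra, $H^G(-;F)$ is its colimit-preserving extension to $G$-anima, as in \cite{dl}. The $G$-anima $E_{\vcyc}G$ is contractible on orbits with virtually cyclic stabilisers and empty on all others. The assembly map is induced by $E_{\vcyc}G \to *$.
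\item Let $H \leq G$ be finite and put $W = W_GH$. For a $G$-anima $X$, the $W$-anima $X^H$ is the restriction of $X$ along $T \mapsto G \times_{N_GH} T$. The functor $X \mapsto X^H$ preserves colimits, and on $G$-sets it takes the usual fixed points.
\item We identify the full subcategory of $\Or(G)$ on $G/H$ with $BW$, in such a way that its slice over a $G$-set $S$ is the action groupoid $S^H \sslash W$.
\item For $\cA \colon BW \to \catperf$ and any $W$-set $T$, we put $\cA_W(T) := \colim_{T \sslash W} \cA$.
\end{enumerate}

\section{Genuine coefficient systems}

This section constructs the coefficient systems we are interested in. We will use that $\Ind$ sends colimits in $\catperf$ to colimits of presentable categories, and that these are computed as limits along right adjoints \cite[Sections~5.5.3 and~5.5.7]{htt}.

\begin{lem}\label{lem:groupoid}
Let $\cG$ be an ordinary groupoid and let $F \colon \cG \to \catperf$ be a functor.
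\begin{enumerate}
\item The category $\Ind(\colim_\cG F)$ is the category of sections of $\Ind F$. For a covering of groupoids $u \colon \cG' \to \cG$, the induced functor $u_!$ sends a section $z$ to the section $a \mapsto \bigoplus_{a' \in u^{-1}(a)} z(a')$.
\item Let $\iota_a \colon F(a) \to \colim_\cG F$ be the structure functors. For $x \in F(a)$ and $y \in F(b)$, the functor $\iota_a$ induces an equivalence
\[ \bigoplus_{\gamma \colon b \to a} \hom(x,F(\gamma)y) \xrightarrow{\sim} \hom(\iota_a x,\iota_b y). \]
\end{enumerate}
\end{lem}
\begin{proof}
The limit of $\Ind F$ over a groupoid is its category of sections. The functor $u_!$ is left adjoint to restriction, so it is a relative left Kan extension \cite[Section~4.3.2]{htt}. The pointwise formula computes its value at $a$ as a colimit over the fibre of $u$, which is a set. For the second assertion, apply the first to the covering $\cG_{b/} \to \cG$, whose domain is contractible, and use that $x$ is compact.
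\end{proof}

\begin{ex}\label{ex:concentrated}
Let $H \leq G$ be finite, put $W = W_GH$, and let $\cA \colon BW \to \catperf$ be a functor. Then
\[ \cA^{(H)}(S) := \cA_W(S^H) \]
is a genuine coefficient system. Indeed, $\cA^{(H)}(S)$ is generated by the images of $\cA^{(H)}(G/H) \simeq \cA$ under the maps $G/H \to S$. To check the Mackey formula, let $z$ be a section over $U^H \sslash W$ and let $t \in T^H$. We have $(T \times_S U)^H = T^H \times_{S^H} U^H$. By Lemma~\ref{lem:groupoid}, both sides of \eqref{eq:mackey} therefore evaluate at $t$ to the sum of the objects $z(u)$ with $u \in U^H$ and $g(u) = f(t)$.

For $H = 1$, we recover the ordinary coefficient systems.
\end{ex}

The next statement shows that it is enough to specify the values on finite subgroups. Denote by $\cO \subseteq \Or(G)$ the full subcategory of proper orbits.

\begin{prop}\label{prop:extension}
Let $\cC' \colon \cO \to \catperf$ be a functor which satisfies the Mackey formula for all cospans in $\cO$. Then its left Kan extension $\cC$ to $\Or(G)$ is a genuine coefficient system.
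\end{prop}
\begin{proof}
A colimit in $\catperf$ is generated by the images of its structure functors, which proves the first condition.

The categories $\Ind\cC'(O)$ and the functors $q^*$ form a contravariant functor on $\cO$. Extend it to a functor $\cD$ on presheaves on $\cO$ which takes colimits to limits. Then $\cD(S) \simeq \Ind\cC(S)$ for every orbit $S$, compatibly with the functors $f^*$.

If $P = \coprod_i O_i$ is a $G$-set with finite stabilisers, then $\cD(P) \simeq \prod_i \Ind\cC'(O_i)$. Restriction along a map of such $G$-sets has a left adjoint, obtained by summing the functors $q_!$ over orbits. After decomposing into orbits, the hypothesis says that these adjoints satisfy base change for every pullback square of $G$-sets with finite stabilisers.

Now let $g \colon U \to S$ be a map of orbits with $U$ proper. As a presheaf on $\cO$, the orbit $S$ is the colimit of all $T \in \cO_{/S}$. Colimits of presheaves are universal, so $U$ is the colimit of the $G$-sets $T \times_S U$. Hence $g^*$ is the limit of the restriction functors
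\[ \cD(T) \to \cD(T \times_S U), \qquad T \in \cO_{/S}. \]
We have just seen that these functors have left adjoints which commute with the transition functors. By \cite[Corollary~4.7.4.18]{ha}, the left adjoint $g_!$ of the limit commutes with the projections. For the projection indexed by $f \colon T \to S$, this is the assertion that \eqref{eq:mackey} is an equivalence.
\end{proof}

\begin{ex}
The double coset formula allows us to apply Proposition~\ref{prop:extension} to the categories of compact genuine $H$-spectra. It also applies to $G/H \mapsto \Perf([Y/H])$ for a quasi-compact and quasi-separated scheme $Y$ with a $G$-action. Here $q_!$ is pushforward along a finite \'etale map, and the Mackey formula is base change.
\end{ex}

For the remaining examples, we want a concrete description of the value on infinite subgroups, so we check the definition directly.

\begin{rem}\label{rem:criterion}
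Suppose that for every map $q$ of proper orbits, the functor $q_!$ has a right adjoint $q^*$ before passing to ind-completions. Both sides of \eqref{eq:mackey} preserve colimits. Consequently, the Mackey formula holds if and only if
\begin{equation}\label{eq:criterion}
\bigoplus_i \hom(x,(p_i)_!q_i^*y) \to \hom(f_!x,g_!y)
\end{equation}
is an equivalence for all $x$ and $y$ in generating sets of $\cC(T)$ and $\cC(U)$.
\end{rem}

\begin{ex}\label{ex:perm}
Let $R$ be a ring. For a subgroup $L \leq G$, let $\Perm(RL)$ be the additive category of direct summands of finite sums of modules $R[L/H]$ with $H \leq L$ finite. Induction makes this functorial in $G/L$. Let $\cC(G/L)$ be the stable category of bounded complexes in $\Perm(RL)$ up to chain homotopy.

Restriction between finite groups preserves permutation modules, so Remark~\ref{rem:criterion} applies. For permutation modules $x$ and $y$, the mapping spectra in \eqref{eq:criterion} are discrete. The double coset formula for modules identifies the target with $\Hom(x,\bigoplus_i (p_i)_!q_i^*y)$. This agrees with the domain because $x$ is finitely generated. Thus $\cC$ is a genuine coefficient system.
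\end{ex}

\begin{ex}\label{ex:coh}
Let $R$ be a left noetherian ring. The functor $S \mapsto \Fun(S \sslash G,\cD(R))$, with functoriality given by left Kan extension, sends $G/L$ to the derived category $\cD(RL)$ and satisfies base change. Let $\Coh(RL) \subseteq \cD(RL)$ be the thick subcategory generated by the modules $RL \otimes_{RH} M$, where $H \leq L$ is finite and $M$ is a finitely generated $RH$-module. These subcategories form a subfunctor.

For finite $L$, the category $\Coh(RL)$ consists of the bounded complexes with finitely generated homology, so Remark~\ref{rem:criterion} applies again. Let $x$ and $y$ be finitely generated modules. Base change identifies the target of \eqref{eq:criterion} with $\hom(x,\bigoplus_i (p_i)_!q_i^*y)$, computed in the derived category. Since $x$ has a resolution by finitely generated projective modules, $\mathrm{Ext}^*(x,-)$ commutes with direct sums of modules. Hence $G/L \mapsto \Coh(RL)$ is a genuine coefficient system.

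Appendix~\ref{app:fp} identifies $\Coh(RG)$ with the category of bounded pseudo-coherent complexes when $G$ has a finite-dimensional classifying space for proper actions.
\end{ex}

\section{Quotients of coefficient systems}

Fix a genuine coefficient system $\cC$. By the \emph{order} of a proper orbit we mean the order of its stabilisers.

\begin{defn}
For $n \geq 0$ and an orbit $S$, let $\cC_n(S) \subseteq \cC(S)$ be the thick subcategory generated by the images of the functors $g_! \colon \cC(U) \to \cC(S)$ with $U$ of order at most $n$. For $n \geq 1$, put
\[ \cQ_n(S) := \big(\cC_n(S)/\cC_{n-1}(S)\big)^\natural. \]
\end{defn}

The $\cC_n$ are subfunctors of $\cC$, with $\cC_0 = 0$, and their union is $\cC$ by the first condition of Definition~\ref{def:genuine}. If $H$ has order $n$, then $\cQ_n(G/H) = \Phi^H\cC$. Our goal is to show that these values determine $\cQ_n$.

Fix $n \geq 1$. Call an object $z \in \Ind\cC(S)$ \emph{local} if $u^*z \simeq 0$ for every map $u \colon V \to S$ with $V$ of order less than $n$. By adjunction, this means that $z$ is right orthogonal to $\cC_{n-1}(S)$. Every $y \in \Ind\cC(S)$ therefore has a localisation $y \to \lambda y$, characterised by the conditions that $\lambda y$ is local and that the fibre lies in $\Ind\cC_{n-1}(S)$. For $x,y \in \cC_n(S)$, the formula for mapping spectra in a Verdier quotient \cite[Theorem~I.3.3]{ns} reads
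\begin{equation}\label{eq:verdier}
\hom_{\cQ_n(S)}(x,y) \simeq \hom_{\Ind\cC(S)}(x,\lambda y).
\end{equation}

\begin{lem}\label{lem:local}
Let $g \colon U \to S$ be a map of orbits with $U$ proper. For every $y \in \Ind\cC(U)$, the map $g_!y \to g_!\lambda y$ is the localisation of $g_!y$.
\end{lem}
\begin{proof}
The functor $g_!$ sends $\Ind\cC_{n-1}(U)$ to $\Ind\cC_{n-1}(S)$, so it remains to see that $g_!\lambda y$ is local. Let $u \colon V \to S$ be a map with $V$ of order less than $n$. By the Mackey formula,
\[ u^*g_!\lambda y \simeq \bigoplus_i (p_i)_!q_i^*\lambda y, \]
where $q_i \colon O_i \to U$ runs through the orbits of $V \times_S U$. Each $O_i$ maps to $V$ and thus has order less than $n$. As $\lambda y$ is local, all summands vanish.
\end{proof}

\begin{prop}\label{prop:quotient}
There is an equivalence of functors on $\Or(G)$
\[ \bigoplus_{(H),\ |H| = n} (\Phi^H\cC)^{(H)} \xrightarrow{\sim} \cQ_n. \]
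\end{prop}
\begin{proof}
Let $\cO_n \subseteq \Or(G)$ be the full subcategory of orbits of order exactly $n$. All its morphisms are bijections, so it is equivalent to the disjoint union of the groupoids $BW_GH$. The left hand side is therefore the left Kan extension of $\cQ_n|_{\cO_n}$. We have to show that for every orbit $S$ the counit
\[ \alpha \colon \colim_{(U,g) \in \cG} \cQ_n(U) \to \cQ_n(S), \qquad \cG := (\cO_n)_{/S}, \]
is an equivalence. Its image generates the target by the definition of $\cQ_n(S)$. It thus suffices to prove that $\alpha$ is fully faithful, which can be checked on generators.

Let $(T,f)$ and $(U,g)$ be objects of $\cG$, and let $x \in \cC(T)$ and $y \in \cC(U)$. By Lemma~\ref{lem:groupoid}, we must show that the map
\begin{equation}\label{eq:ff}
\bigoplus_{\gamma \colon (U,g) \to (T,f)} \hom_{\cQ_n(T)}(x,\gamma_!y) \to \hom_{\cQ_n(S)}(f_!x,g_!y)
\end{equation}
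induced by $f_!$ is an equivalence. Using \eqref{eq:verdier} and Lemma~\ref{lem:local}, followed by the Mackey formula and the compactness of $x$, we compute
\begin{align*}
\hom_{\cQ_n(S)}(f_!x,g_!y) &\simeq \hom_{\Ind\cC(S)}(f_!x,g_!\lambda y) \\
&\simeq \bigoplus_i \hom_{\Ind\cC(T)}(x,(p_i)_!q_i^*\lambda y).
\end{align*}
Here $O_i$ runs through the orbits of $T \times_S U$, all of which have order at most $n$.

If $O_i$ has order less than $n$, then $q_i^*\lambda y \simeq 0$. If $O_i$ has order $n$, then $p_i$ and $q_i$ are bijections. In this case $O_i$ is the graph of the morphism $\gamma = p_iq_i^{-1}$ of $\cG$, and every morphism $(U,g) \to (T,f)$ arises from exactly one such orbit. The corresponding summand is
\[ \hom_{\Ind\cC(T)}(x,\gamma_!\lambda y) \simeq \hom_{\cQ_n(T)}(x,\gamma_!y). \]
On this summand, the Beck--Chevalley transformation is the map $\gamma_! \to f^*g_!$ adjoint to the equivalence $f_!\gamma_! \simeq g_!$. It therefore induces the map given by applying $f_!$. This identifies the equivalence we have constructed with \eqref{eq:ff}.
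\end{proof}

For $n = 1$, the proposition says that $\cC_1$ is the ordinary coefficient system associated with the $G$-action on $\cC(G/1)$.

\section{The localisation theorem}

\subsection{Proof of the main theorem}
We first compute the homology theories associated with the systems of Example~\ref{ex:concentrated}.

\begin{lem}\label{lem:fixed-points}
Let $H \leq G$ be finite, put $W = W_GH$, and let $\cA \colon BW \to \catperf$ be a functor. There is an equivalence
\[ H^W(X^H;E\cA_W) \simeq H^G(X;E\cA^{(H)}) \]
which is natural in the $G$-anima $X$.
\end{lem}
\begin{proof}
Both sides preserve colimits in $X$, so it is enough to identify their restrictions to $\Or(G)$. For a $W$-set $T$, the counit of left Kan extension from orbits to $W$-sets is a natural map
\[ H^W(T;E\cA_W) \to E(\cA_W(T)). \]
It is an equivalence for orbits and both sides preserve coproducts, so it is always an equivalence. For an orbit $S$ of $G$, take $T = S^H$.
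\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:localisation}]
Put $F_n := H^G(X;E\cC_n)$. Since $E$ is finitary, we have $\colim_n E\cC_n \simeq E\cC$ as functors on $\Or(G)$. Since $E$ is localising, there are cofibre sequences of functors
\[ E\cC_{n-1} \to E\cC_n \to E\cQ_n. \]
The construction $H^G(X;-)$ preserves colimits. Hence $\colim_n F_n \simeq H^G(X;E\cC)$, and the cofibre of $F_{n-1} \to F_n$ is $H^G(X;E\cQ_n)$. Proposition~\ref{prop:quotient} and Lemma~\ref{lem:fixed-points} identify this cofibre as claimed.
\end{proof}

\begin{cor}\label{cor:comparison}
Let $X \to Y$ be a map of $G$-anima. Suppose that
\[ H^{W_GH}\big(X^H;E(\Phi^H\cC)_{W_GH}\big) \to H^{W_GH}\big(Y^H;E(\Phi^H\cC)_{W_GH}\big) \]
is an equivalence for every non-trivial finite subgroup $H$. Then
\[ H^G(X;E\cC^{\sing}) \to H^G(Y;E\cC^{\sing}) \]
is an equivalence. If the hypothesis also holds for $H = 1$, the same is true with $\cC$ in place of $\cC^{\sing}$.
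\end{cor}
\begin{proof}
We have $\cC^{\sing} = (\cC/\cC_1)^\natural$, so $H^G(X;E\cC^{\sing})$ is the colimit of the spectra $F_n/F_1$. By induction on $n$, the map $X \to Y$ induces equivalences on these. The second assertion follows in the same way from the spectra $F_n$.
\end{proof}

\subsection{The Farrell--Jones conjecture}
The geometric input is the following result.

\begin{theorem}[Bunke--Kasprowski--Winges \cite{bkw}]\label{thm:bkw}
There is a class $\mathcal{FJ}$ of groups satisfying the ordinary Farrell--Jones conjecture for $\K$ which is closed under passage to subgroups and to overgroups of finite index. It contains hyperbolic groups, groups acting properly, cocompactly and isometrically on a finite-dimensional CAT(0)-space, virtually solvable groups, the groups $\mathrm{GL}_n(\bbQ)$, and the mapping class groups of closed orientable surfaces.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fj}]
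Let $H \leq G$ be finite and put $W = W_GH$. A subgroup $L$ with $H \leq L \leq N_GH$ is virtually cyclic if and only if $L/H$ is. Therefore
\begin{equation}\label{eq:vcyc}
(E_{\vcyc}G)^H \simeq E_{\vcyc}W.
\end{equation}
If all Weyl groups satisfy the ordinary conjecture, Corollary~\ref{cor:comparison} thus applies to $E_{\vcyc}G \to *$ and proves the genuine conjecture.

Conversely, assume the genuine conjecture and let $\cA \colon BW \to \catperf$ be a functor. By Lemma~\ref{lem:fixed-points} and \eqref{eq:vcyc}, the assembly map of $W$ with coefficients in $\cA_W$ is the assembly map of $G$ with coefficients in $\cA^{(H)}$. The latter system is genuine by Example~\ref{ex:concentrated}, so this map is an equivalence.

It remains to check that $W \in \mathcal{FJ}$ for the groups listed in the theorem.

If $G$ is virtually solvable, then so is $W$.

If $G$ is hyperbolic, the centraliser of $H$ is quasi-convex and hence hyperbolic \cite[Chapter~III.$\Gamma$]{bh}. It has finite index in $N_GH$, so $W$ is quasi-isometric to it and is hyperbolic as well.

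Suppose that $G$ acts properly, cocompactly and isometrically on a finite-dimensional CAT(0)-space $Z$. Then $Z^H$ is non-empty, closed and convex, and $W$ acts on it properly and isometrically. Choose a compact set $C$ with $GC = Z$. By properness, only finitely many conjugates of $H$ fix a point of $C$, say $g_j^{-1}Hg_j$ for $1 \leq j \leq r$. If $gc \in Z^H$ with $c \in C$, then $g^{-1}Hg$ is one of these conjugates, so $g \in (N_GH)g_j$ for some $j$. Thus $Z^H$ is covered by the $N_GH$-translates of $\bigcup_j g_jC$, and the action of $W$ is cocompact.

Finally, finitely generated subgroups of $\mathrm{GL}_n(\bbQ)$ and mapping class groups are virtually torsion-free members of $\mathcal{FJ}$. A torsion-free subgroup of finite index in $N_GH$ lies in $\mathcal{FJ}$ and embeds into $W$ with finite index. Hence $W \in \mathcal{FJ}$.
\end{proof}

The same argument, applied to the first part of Corollary~\ref{cor:comparison}, yields a statement which does not involve the conjecture for $G$.

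\begin{cor}\label{cor:singular-fj}
Let $\cC$ be a genuine coefficient system. Suppose that $W_GH$ satisfies the ordinary conjecture for $E$ for every non-trivial finite subgroup $H$ with $\Phi^H\cC \neq 0$. Then the assembly map for $E\cC^{\sing}$ is an equivalence. Equivalently, the assembly maps for $E\cC_1$ and $E\cC$ have the same cofibre. \qed
\end{cor}

\subsection{The normaliser formula}
For a $G$-poset $\cP$, we denote by $|\cP|$ the $G$-anima which sends $G/L$ to the realisation of the poset $\cP^L$.

\begin{proof}[Proof of Theorem~\ref{thm:brown}]
Let $\cP$ be the poset of non-trivial finite subgroups, or, for the second assertion, that of non-trivial finite $p$-subgroups. In either case, every non-trivial $H$ with $\Phi^H\cC \neq 0$ belongs to $\cP$. By Corollary~\ref{cor:comparison}, it suffices to show that $|\cP|^H$ is the terminal $W_GH$-anima for all $H \in \cP$. In other words, we need $\cP^L$ to be weakly contractible whenever $H \leq L \leq N_GH$.

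If $P \in \cP^L$, then $H$ normalises $P$. So $PH$ is a finite subgroup, and it is a $p$-group if $P$ and $H$ are. It is normalised by $L$. The inclusions
\[ P \leq PH \geq H \]
now connect the identity of $\cP^L$ to a constant map.

We are left with replacing $p$-subgroups by elementary abelian ones, which is done by the argument of \cite{quillen,tw}. Let $\cP' \subseteq \cP$ be the subposet of elementary abelian subgroups, let $L \leq G$ be arbitrary, and let $P \in \cP^L$. The subgroup $Z$ of central elements of $P$ of order dividing $p$ is non-trivial and normalised by $L$. The inclusions $A \leq AZ \geq Z$ contract the poset of those $A \in (\cP')^L$ which are contained in $P$. By Quillen's Theorem~A, the map $|\cP'| \to |\cP|$ is an equivalence of $G$-anima.
\end{proof}

\begin{rem}\label{rem:ss}
The skeletal filtration of $|\cP|$ turns Theorem~\ref{thm:brown} into a spectral sequence
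\[ E^1_{s,t} = \bigoplus_{\sigma} \pi_t E\big(\cC^{\sing}(G/N_G(\sigma))\big) \Longrightarrow \pi_{s+t}E\big(\cC^{\sing}(G/G)\big). \]
Here $\sigma$ runs over the conjugacy classes of chains $P_0 < \ldots < P_s$ in $\cP$, and $N_G(\sigma)$ is the intersection of the normalisers of the $P_j$.
\end{rem}

\section{Applications}\label{sec:applications}

We begin with permutation modules. If $G$ has finitely many conjugacy classes of finite subgroups, the K-theory of $\Perm(RG)$ is that of the Hecke algebra $\mathrm{End}_{RG}(\bigoplus_{(H)} R[G/H])$. When the orders of the finite subgroups are invertible in $R$, permutation modules are projective and the next statement is an instance of the ordinary conjecture. We impose no such condition.

\begin{cor}
Let $R$ be a ring and let $G$ be one of the groups listed in Theorem~\ref{thm:fj}. Then the assembly map
\[ \colim_{G/V \in \Or_{\vcyc}(G)} \K(\Perm(RV)) \to \K(\Perm(RG)) \]
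is an equivalence.
\end{cor}
\begin{proof}
The K-theory of an additive category is that of its category of bounded complexes, so Theorem~\ref{thm:fj} applies to Example~\ref{ex:perm}.
\end{proof}

For the rest of this section, $R$ is \emph{regular}. By this we mean that $R$ is left noetherian and that every finitely generated $R$-module has finite projective dimension. For the system $\cC$ of Example~\ref{ex:coh}, we then have $\cC_1(G/L) = \Perf(RL)$. Thus $\cC^{\sing}(G/L)$ is the \emph{singularity category}
\[ \Sing(RL) := (\Coh(RL)/\Perf(RL))^\natural, \]
and $\K(\Sing(RL))$ is the cofibre of the \emph{Cartan map} $\K(RL) \to \K(\Coh(RL))$. For a finite group and a field, $\Sing(RL)$ is the idempotent completion of the usual stable module category. See \cite{ms} for stable module categories of infinite groups.

\begin{cor}\label{cor:square}
Let $G$ be any group and let $R$ be a regular $\bbZ_{(p)}$-algebra. Let $\Delta_p$ be the realisation of the poset of non-trivial finite elementary abelian $p$-subgroups of $G$. Then the square
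\[\begin{tikzcd}
H^G(\Delta_p;\K(R[-])) \ar[r] \ar[d] & \K(RG) \ar[d] \\
H^G(\Delta_p;\K(\Coh(R[-]))) \ar[r] & \K(\Coh(RG))
\end{tikzcd}\]
is cartesian. In particular, if $G$ does not contain $\bbZ/p \times \bbZ/p$, then induction defines an equivalence
\[ \bigoplus_{(P),\ |P| = p} \K(\Sing(R[N_GP])) \xrightarrow{\sim} \K(\Sing(RG)). \]
\end{cor}
\begin{proof}
Let $H$ be finite with Sylow $p$-subgroup $P$. The index $[H:P]$ is invertible in $R$, so every $RH$-module is a retract of the module induced from its restriction to $P$. Hence $\Phi^H\cC = 0$ unless $H = P$. Theorem~\ref{thm:brown} now shows that the square induces an equivalence on vertical cofibres. If $G$ does not contain $\bbZ/p \times \bbZ/p$, then $\Delta_p$ is the $G$-set $\coprod_{(P)} G/N_GP$.
\end{proof}

\begin{rem}\label{rem:nonsplit}
Take $G = \bbZ/p$, $R = \bbF_p$ and $X = *$. By d\'evissage, the map $F_1 \to F_p$ induces multiplication by $p$ on $\K_0 \cong \bbZ$. So the filtration of Theorem~\ref{thm:localisation} does not split in general.
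\end{rem}

Finally, we turn to Brauer's theorem. We will use it in the following form \cite[Theorem~35]{serre}. If $Q$ is a finite group whose Sylow $p$-subgroups have order $p^a$, then $p^a$ times any class in the Grothendieck group of finite-dimensional $\bbF_pQ$-modules is a difference of classes of projective modules.

\begin{theorem}\label{thm:brauer}
Let $R$ be a regular $\bbF_p$-algebra. Let $G$ be a group such that $W_GH$ satisfies the ordinary Farrell--Jones conjecture for $\K$ for every non-trivial finite $p$-subgroup $H$. Then the Cartan map induces isomorphisms
\[ \K_n(RG)[1/p] \xrightarrow{\cong} \K_n(\Coh(RG))[1/p] \]
for all $n \in \bbZ$.
\end{theorem}
\begin{proof}
As in the preceding proof, $\Phi^H\cC = 0$ unless $H$ is a $p$-group. By Corollary~\ref{cor:singular-fj}, the spectrum $\K(\Sing(RG))$ is a colimit of spectra $\K(\Sing(RV))$ with $V$ virtually cyclic. So it suffices to show that each of these vanishes after inverting $p$.

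Choose a torsion-free normal subgroup of finite index in $V$, and let $Q$ be the quotient. Every finite subgroup $H \leq V$ embeds into $Q$. For a finite-dimensional $\bbF_pQ$-module $N$, consider the exact endofunctor $N \otimes_{\bbF_p} -$ of $\cD(RV)$, formed with the diagonal action. The isomorphism
\[ N \otimes_{\bbF_p} (RV \otimes_{RH} M) \cong RV \otimes_{RH} (N \otimes_{\bbF_p} M) \]
shows that it preserves both $\Coh(RV)$ and $\Perf(RV)$. It therefore descends to $\Sing(RV)$. Short exact sequences of $\bbF_pQ$-modules give cofibre sequences of functors. By additivity, the Grothendieck group of $\bbF_pQ$-modules acts on $\K_*(\Sing(RV))$, and the trivial module acts as the identity.

Suppose that $N$ is projective. Then $N$ is projective over $\bbF_pH$, so $N \otimes_{\bbF_p} M$ is a retract of a finite sum of copies of $RH \otimes_R M$. If $M$ is finitely generated, this module is perfect because $R$ is regular. Hence $N$ acts as zero. Brauer's theorem for $Q$ now implies that $\K_*(\Sing(RV))$ is annihilated by a power of $p$.
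\end{proof}

The hypothesis holds, for example, if the normalisers of all non-trivial finite $p$-subgroups are hyperbolic or virtually solvable, whatever the group $G$ is. If $G$ also has a finite-dimensional classifying space for proper actions, Proposition~\ref{prop:fp} gives a concrete consequence. For every $RG$-module $M$ of type $\mathrm{FP}_\infty$, some multiple $p^a[M] \in \K_0(\Coh(RG))$ is a difference of classes of finitely generated projective modules.

\appendix

\section{\texorpdfstring{Modules of type $\mathrm{FP}_\infty$}{Modules of type FP-infinity}}\label{app:fp}

A complex of $RG$-modules is \emph{pseudo-coherent} if it is equivalent to a complex of finitely generated projective modules which vanishes in sufficiently low homological degrees. A module is pseudo-coherent precisely if it is of type $\mathrm{FP}_\infty$. The following statement is a variant of an argument of Kropholler \cite{kropholler}, and is included for completeness.

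\begin{prop}\label{prop:fp}
Let $R$ be left noetherian, and suppose that there is a finite-dimensional contractible $G$-CW-complex $Z$ with finite stabilisers. Then $\Coh(RG)$ consists exactly of the pseudo-coherent complexes with bounded homology.
\end{prop}
\begin{proof}
The pseudo-coherent complexes with bounded homology form a thick subcategory $\cP \subseteq \cD(RG)$. It contains $\Coh(RG)$ because $RH$ is left noetherian for finite $H$.

Let $\cN \subseteq \cD(RG)$ be the stable subcategory of those $N$ which receive no non-zero maps from objects of $\cP$ in the Verdier quotient $\cD(RG)/\Coh(RG)$. Such a map is represented by a roof $P \leftarrow P' \to N$ with $P' \in \cP$. So $N$ lies in $\cN$ as soon as every map from an object of $\cP$ to $N$ factors through an object of $\Coh(RG)$.

For $P \in \cP$, the functor $\pi_0\hom(P,-)$ commutes with filtered colimits of modules. Hence $\cN$ contains every filtered colimit of modules lying in $\Coh(RG)$. In particular, it contains all direct sums of modules induced from arbitrary modules over finite subgroups.

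For any $RG$-module $M$, the complex $C_*(Z) \otimes_{\bbZ} M$ is a finite resolution of $M$ by such direct sums. It follows that $\cN$ contains all complexes with bounded homology, and therefore contains $\cP$. So the identity of each $P \in \cP$ vanishes in the Verdier quotient. As $\Coh(RG)$ is thick, this means that $P \in \Coh(RG)$.
\end{proof}

\end{document}
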